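# Consistency of infinitely divisible mixtures for the number of components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitman–Yor process mixtures are inconsistent for the number of components. A prior on that number restores consistency, but only if the parametric family of the components is exactly right. We show that no parametric family is needed: the components may be unknown infinitely divisible laws. Finite mixtures of such laws are identifiable, with no separation condition, whenever their moment generating function is finite. A single estimator is consistent at every such mixture, and so is the posterior under a single fixed prior, given mild regularity of the density. Both remain consistent under all sufficiently small infinitely divisible perturbations of the components, including skewed and heavy-tailed ones. For Gaussian mixtures with weights and parameter differences at least $\Delta$, the tolerated perturbation has size $\exp(-\mathrm{polylog}(1/\Delta))$ in every dimension, and the required sample size is nearly linear in the dimension and quasi-polynomial in $1/\Delta$. Polynomial dependence on $1/\Delta$ is impossible.

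## 1. Introduction

### 1.1. A motivating example

Suppose a trait is measured in a population made up of two overlapping groups, and that within each group it follows a Student $t$ law with many degrees of freedom. An analyst who does not know this fits Gaussian mixtures in order to count the groups.

A Dirichlet or Pitman–Yor process mixture is unsuitable: Miller and Harrison (2014) proved that its posterior on the number of clusters is inconsistent even when the groups are exactly Gaussian. They suggested a prior on the number of components instead, while warning that a reliable method would also have to withstand misspecification. Cai, Campbell and Broderick (2021) confirmed the warning. With such a prior, the posterior number of components tends to infinity under arbitrarily small misspecification. The analyst could ignore all discrepancies below a fixed tolerance, but would then never detect two groups that overlap closely enough.

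The difficulty is an old one. Pearson (1895) already asked how a homogeneous skew distribution could be told apart from a mixture. An answer requires a notion of "one component" that is wide enough to allow unknown shapes, and narrow enough that a mixture cannot be rewritten with fewer components.

We show that infinite divisibility is such a notion. The infinitely divisible (ID) laws are the limits of sums of many independent, individually negligible effects. They are what remains of the usual justification for Gaussian components when rare large effects are allowed. They include the Gaussian, Student $t$, Laplace, logistic, gamma, log-normal, generalized hyperbolic, stable, Poisson and negative binomial laws, all compound Poisson laws, and all convolutions of these (Steutel and van Harn, 2004).

### 1.2. Overview of results

Call a law $P$ on $\mathbb R^d$ *light-tailed* if $\int e^{u^\top x}\,dP(x)<\infty$ for all $u\in\mathbb R^d$. We compare laws by the halfspace distance
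$$\rho(P,Q)=\sup_{u\in\mathbb R^d,\ c\in\mathbb R}\big|P(u^\top x\le c)-Q(u^\top x\le c)\big|,$$
which is at most the total variation distance. Section 2 defines an estimator $\hat t_n$ and a Bayesian model, in which $K$ is the number of components and $T_n$ is the number of clusters. Neither is told anything about the shape, number or separation of the components, or about the size of any misspecification.

**Corollary 1.1.** *Let $X_1,X_2,\ldots$ be i.i.d. from $P=\sum_{j=1}^t v_jP_j$, where $v_j>0$ and $P_1,\ldots,P_t$ are distinct ID laws on $\mathbb R^d$. Suppose one of the following holds:*

*(a) the $P_j$ are light-tailed;*

*(b) $\rho(P,P^*)<\mathrm{gap}(P^*)$, where $P^*$ is some $t$-component mixture of type (a) and $\mathrm{gap}(P^*)>0$ is defined in Section 2.1;*

*(c) the $P_j$ are separated along some direction, as in Condition 4.2.*

*Then with probability 1, $\hat t_n=t$ for all large $n$. If $P$ has a density satisfying Condition 3.3, then also*
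$$p(K=T_n=t\mid X_1,\ldots,X_n)\to1\quad\text{with probability 1.}$$

This follows from Theorems 3.2, 3.4, 4.1 and 4.3. In case (a), the weights and the components are recovered as well.

Case (a) contains every finite Gaussian or Poisson mixture, however much its components overlap. By case (b), the same procedures remain consistent when those components are replaced by any nearby ID laws, as in the example above.

The main technical work is to determine what this robustness costs. For $0<\Delta\le1/8$, let $\mathcal G_t(\Delta)$ be the set of mixtures $\sum_{j=1}^tv_j\,\mathrm{Normal}(\mu_j,\Sigma_j)$ such that
$$|\mu_j|\le1,\qquad\|\Sigma_j\|\le1,\qquad v_j\ge\Delta,\qquad\max\{|\mu_j-\mu_l|,\|\Sigma_j-\Sigma_l\|\}\ge\Delta\quad(j\ne l),$$
where $\|\cdot\|$ is the operator norm. Theorem 5.1 shows that every $P^*\in\mathcal G_t(\Delta)$ has
$$\mathrm{gap}(P^*)\ge\exp\big(-\log^{C_t}(1/\Delta)\big),$$
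with $C_t$ depending only on $t$. Up to a logarithmic factor, $d\exp(2\log^{C_t}(1/\Delta))$ observations therefore suffice to find $t$, although the model is nonparametric. Theorem 5.2 shows that $\exp(c\log^2(1/\Delta))$ observations can be necessary, already for $t=2$.

### 1.3. Discussion / related work

Miller and Harrison's theorem has been extended to other priors by Alamichel et al. (2024), and Ascolani (2026) has obtained logarithmic growth of the number of clusters. Consistency can be recovered by a prior on the number of components (Nobile, 1994; Miller and Harrison, 2018), by post-processing (Guha, Ho and Nguyen, 2021), or in some cases by a prior on the concentration parameter (Ascolani et al., 2023). These results concern a fixed parametric family of components. Coarsening (Miller and Dunson, 2019) and the criterion of Li et al. (2026) allow misspecification, at the price of a tolerance that must be chosen.

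Nonparametric mixtures are known to be identifiable under conditional independence (Hall and Zhou, 2003; Kwon and Mbakop, 2021), a common symmetric shape (Hunter, Wang and Hettmansperger, 2007), or separation (Aragam et al., 2020), each with further conditions. Theorem 4.1 uses none of these assumptions and holds already in one dimension. It extends the identifiability of Gaussian mixtures (Teicher, 1963; Yakowitz and Spragins, 1968) to an infinite-dimensional class. Klonecki (1970) gave a related result for mixed compound Poisson laws that share one jump distribution.

Several ingredients are classical.

- Theorem 4.1 is deduced from Borel's (1897) theorem on exponentials of entire functions. For Gaussian $P$, it also follows from the fact that an ID law with sub-Gaussian tails is Gaussian.
- The estimator is of the minimum-distance type studied by Henna (1985) and Donoho (1988).
- The prior is non-local, in the spirit of Fúquene, Steel and Rossell (2019), and we analyze it by the method of Schwartz (1965).
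- Removing a common Gaussian factor and rescaling is a device used by Moitra and Valiant (2010), who obtained polynomial bounds when the components are known to be Gaussian.
- Theorem 5.2 uses the signed Lévy measure of a normal variance mixture; see Berger (2019).

To our knowledge, the identifiability statement, its use for robust estimation of the number of components, and the quantitative theorems are new.

The results have limits. They do not cover arbitrary misspecification. The uniform and skew-normal laws, for instance, are not finite ID mixtures, and $\hat t_n\to\infty$ on them. Some restriction is unavoidable, since every neighborhood of a Gaussian law contains Gaussian mixtures of every order. We also make no attempt to optimize $C_t$, which is very large, and we do not address efficient computation.

### 1.4. Intuition for the result

The moment generating function of a light-tailed ID law has the form $e^\psi$ with $\psi$ entire. Borel's theorem says that distinct functions of this form are linearly independent, which gives identifiability. The mixtures of at most $t-1$ ID laws form a closed set, so an identifiable $t$-component mixture has a whole neighborhood in which at least $t$ components are needed. On the other hand, replacing its components by other ID laws never calls for more than $t$. This gives robustness.

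Bounding the neighborhood is harder. If two Gaussian means differ by $\Delta$, Borel's argument separates them only at complex arguments of size $1/\Delta$, where the moment generating function takes exponentially many observations to estimate. To do better we must use the positivity of Lévy measures. We divide out a common Gaussian factor and rescale, so that the differences become visible. This destroys positivity, but it can be restored up to order $m$ by a common factor of size only $e^{o(m)}$. Positivity then prevents large terms from cancelling, and a quantitative form of Borel's argument splits any approximate identity between two mixtures into two shorter ones.

### 1.5. Organization of the paper

Section 2 defines the procedures, and Section 3 shows that they converge to the least number of ID components of $P$. Section 4 identifies this number for light-tailed and for separated mixtures. Section 5 derives the bounds for Gaussian mixtures from a key lemma, which is proved in Sections 6 and 7. Appendix A contains three deferred proofs. Appendix B states the classical facts that we use, labeled (B1)–(B7).

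## 2. Model distribution

### 2.1. Infinitely divisible mixtures

Let $\mathcal I_k$ be the set of mixtures of at most $k$ ID laws on $\mathbb R^d$. By convention, $\rho(P,\mathcal I_0)=1$.

**Definition 2.1.** The *order* of $P$ is $\mathrm{ord}(P)=\inf\{k\ge1:P\in\mathcal I_k\}$. If $\mathrm{ord}(P)=t<\infty$, the *gap* of $P$ is $\mathrm{gap}(P)=\rho(P,\mathcal I_{t-1})$.

Let $\hat P_n$ be the empirical distribution of $X_1,\ldots,X_n$, and define
$$\hat t_n=\min\{k\ge1:\rho(\hat P_n,\mathcal I_k)\le\tau_n\},\qquad\tau_n^2=\frac{32(d+3)\log(n+1)}{n}.$$
Point masses are ID, so $\hat t_n\le n$.

### 2.2. A prior on infinitely divisible mixtures

A component is the law of
$$b+GZ+\sum_{l=1}^JN_l\,y_l+hV.\tag{2.1}$$
Here $Z$ is standard normal in $\mathbb R^d$, $N_l\sim\mathrm{Poisson}(\lambda_l)$, $V$ is standard $d$-variate Cauchy, and these variables are independent. Such a law is ID and has a positive density.

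Let $H$ be the distribution of this law when its parameters are drawn independently as follows. The entries of $b,y_l\in\mathbb R^d$ and $G\in\mathbb R^{d\times d}$ are standard normal, $h$ and the $\lambda_l$ are standard exponential, and $J$ is geometric on $\{0,1,\ldots\}$.

Let $\Pi_0$ be the usual mixture of finite mixtures,
$$K\sim p(k),\qquad w\mid K\sim\mathrm{Dirichlet}(1,\ldots,1),\qquad Q_1,\ldots,Q_K\mid K\overset{\mathrm{iid}}\sim H,$$
where $p(k)>0$ for all $k\ge1$. Write $Q=\sum_iw_iQ_i$, and let $f_Q$ be its density. Our prior penalizes mixtures that nearly have fewer components:
$$d\Pi\propto\omega\,d\Pi_0,\qquad\omega=\exp\big(-e^{1/\rho(Q,\mathcal I_{K-1})}\big),\tag{2.2}$$
with $\omega=0$ when the distance is zero.

Given the parameters, each observation independently receives label $i$ with probability $w_i$ and is then drawn from $Q_i$. The number of distinct labels is $T_n$. We write $p(\cdot)$ for probabilities and densities under this model.

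## 3. Consistency theorems

**Proposition 3.1.** *Each $\mathcal I_k$ is closed under weak convergence, and hence under $\rho$. In particular, if $\mathrm{ord}(P^*)=t<\infty$, then $\mathrm{gap}(P^*)>0$, and every $P\in\mathcal I_t$ with $\rho(P,P^*)<\mathrm{gap}(P^*)$ has order $t$.*

*Proof.* Suppose $Q^{(n)}=\sum_{i\le k}w_{ni}Q_{ni}\to P$ weakly, with the $Q_{ni}$ ID. Along a subsequence, $w_{ni}\to w_i$ for each $i$. If $w_i>0$, then the laws $Q_{ni}\le Q^{(n)}/w_{ni}$ are tight. Along a further subsequence they converge to a law $Q_i$, which is ID by (B1). Thus $P=\sum_{i:w_i>0}w_iQ_i\in\mathcal I_k$.

Convergence in $\rho$ implies weak convergence, by the Cramér–Wold device. The remaining claims follow from the definition of the gap. ∎

**Theorem 3.2.** *Let $X_1,X_2,\ldots$ be i.i.d. from any law $P$. With probability at least $1-8/(n+1)^2$, we have $\hat t_n\le\mathrm{ord}(P)$, and equality holds if $\mathrm{ord}(P)<\infty$ and $2\tau_n<\mathrm{gap}(P)$. With probability 1, $\hat t_n\to\mathrm{ord}(P)$.*

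*Proof.* By (B7), $\rho(\hat P_n,P)\le\tau_n$ with the stated probability. On this event $\hat t_n\le\mathrm{ord}(P)$, and $\hat t_n>k$ whenever $\rho(P,\mathcal I_k)>2\tau_n$. Now use Proposition 3.1 and the Borel–Cantelli lemma. ∎

The posterior requires some regularity of the density, but not of the individual components.

**Condition 3.3.** *$P$ has a Lebesgue density $f$ such that, for some $a\in(0,1)$ and $C<\infty$,*
$$\int\big(|x|^a+\log_+^2f(x)\big)f(x)\,dx<\infty,\qquad\int|f(x+y)-f(x)|\,dx\le C|y|^a\quad\text{for all }y.$$

Finite mixtures of the continuous parametric families listed in Section 1.1 satisfy this condition.

**Theorem 3.4.** *Let $X_1,X_2,\ldots$ be i.i.d. from $P$, where $\mathrm{ord}(P)=t<\infty$ and Condition 3.3 holds. There is $c>0$ such that with probability 1, for all large $n$,*
$$p\big(K=T_n=t,\ \rho(Q,P)\le1/\log n\ \big|\ X_{1:n}\big)\ge1-e^{-cn/\log^2n}.$$

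The proof uses the following bound, which is proved in Appendix A.

**Lemma 3.5.** *Under the assumptions of Theorem 3.4, there is $A\ge1$ such that for all small $\varepsilon>0$,*
$$\Pi\Big(\int f\log_+(f/f_Q)\le\varepsilon\Big)\ge\exp(-\varepsilon^{-A}).$$

*Proof of Theorem 3.4.* Let $B_n$ be the complement of the event in the theorem. Its posterior probability is $Y_n/D_n$, where
$$Y_n=\frac{p(B_n,X_{1:n})}{\prod_if(X_i)},\qquad D_n=\int\prod_{i=1}^n\frac{f_Q(X_i)}{f(X_i)}\,d\Pi.$$

Let $U_j$ be the set in Lemma 3.5 for $\varepsilon_j=2^{-j/(2A)}$. Let $\xi_j(x)$ be the average of $\log_+(f(x)/f_Q(x))$ under $\Pi(\cdot\mid U_j)$. For $2^{j-1}<n\le2^j$, Jensen's inequality gives
$$\log D_n\ge-2^{j/2}-\sum_{i\le2^j}\xi_j(X_i).$$
By Markov's inequality, the sum exceeds $2^j\sqrt{\varepsilon_j}$ with probability at most $\sqrt{\varepsilon_j}$, which is summable in $j$. Hence for some $c'>0$, with probability 1, $D_n\ge\exp(-n^{1-c'})$ for all large $n$.

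Next let $s_n=1/\log n$ and $E_n=\{\rho(\hat P_n,P)\le s_n/2\}$. By (B7), with probability 1, $E_n$ holds for all large $n$. Also $\mathbb E[Y_nI(E_n)]\le p(B_n\cap E_n)$. We bound this model probability for $n$ so large that $s_n\le\mathrm{gap}(P)/2$.

- If $\rho(Q,P)>s_n$, then $E_n$ implies $\rho(\hat P_n,Q)>s_n/2$. By (B7), this case contributes at most $8(n+1)^{d+1}e^{-ns_n^2/128}$.
- If $\rho(Q,P)\le s_n$ and $K>t$, then $P\in\mathcal I_{K-1}$, so $\omega\le e^{-n}$. This case contributes $O(e^{-n})$.
- If $\rho(Q,P)\le s_n$ and $K\le t$, then $\rho(Q,\mathcal I_{t-1})\ge\mathrm{gap}(P)/2$. So $K=t$, and every $w_i\ge\mathrm{gap}(P)/2$, because deleting component $i$ and renormalizing moves $Q$ by at most $w_i$. The probability that $T_n<t$ is then at most $te^{-n\,\mathrm{gap}(P)/2}$.

By Markov's inequality and Borel–Cantelli, with probability 1, $Y_n\le\exp(-ns_n^2/200)$ for all large $n$. Dividing by $D_n$ completes the proof. ∎

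## 4. Application to light-tailed or separated cases

It remains to show that the order is the true number of components.

**Theorem 4.1.** *Let $P=\sum_{j=1}^tv_jP_j$, where $v_j>0$ and the $P_j$ are distinct light-tailed ID laws. Up to relabeling, this is the only representation of $P$ as a finite mixture of distinct ID laws with positive weights. In particular, $\mathrm{ord}(P)=t$.*

*If mixtures $\sum_{j\le t}w_{nj}Q_{nj}$ of ID laws converge weakly to $P$, then after relabeling, $w_{nj}\to v_j$ and $Q_{nj}\to P_j$ weakly.*

*Proof.* Each component of a second representation is dominated by a multiple of $P$, so it is also light-tailed. Subtract the two representations and collect equal laws. By (B3), we obtain
$$\sum_ac_a\,e^{\psi_a(z)}=0\qquad(z\in\mathbb C^d),$$
where the $\psi_a$ are distinct entire functions with $\psi_a(0)=0$.

The function $\prod_{a<b}(\psi_a-\psi_b)$ does not vanish identically on $\mathbb R^d$, so there is $u\in\mathbb R^d$ at which the values $\psi_a(u)$ are distinct. Put $g_a(\zeta)=\psi_a(\zeta u)$ for $\zeta\in\mathbb C$. Each difference $g_a-g_b$ vanishes at $0$ but not at $1$, so it is nonconstant. By Borel's theorem (B4), every $c_a$ is zero.

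For the last claim, argue as in Proposition 3.1. Every subsequence has a further subsequence that converges to a representation of $P$ by at most $t$ ID laws, and this must be the given representation. ∎

In particular, the weights and components are recovered by any mixture of $\hat t_n$ ID laws within $2\tau_n$ of $\hat P_n$. Under Condition 3.3, they are also recovered by the posterior.

*Remark.* The tail assumption cannot be weakened to $\int e^{\alpha|x|}\,dP<\infty$ for any fixed $\alpha$. Every mixture of exponential distributions is itself ID (Steutel and van Harn, 2004), so no method could tell whether it had one ID component or several.

For arbitrary tails, separation is enough.

**Condition 4.2.** *Let $t\ge2$, $v=\min_jv_j$, $\gamma=v/(4t^3)$ and $\eta=\gamma^{t+1}$. There are $u\in\mathbb R^d$, $r\ge0$ and $c_1,\ldots,c_t\in\mathbb R$ such that*
$$P_j(|u^\top x-c_j|>r)\le\eta\quad\text{for all }j,\qquad|c_j-c_l|>2(t+1)r\quad\text{for }j\ne l.$$

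**Theorem 4.3.** *If $P=\sum_{j=1}^tv_jP_j$ satisfies Condition 4.2, then $\rho(P,\mathcal I_{t-1})\ge\eta/(2t)$. In particular, if the $P_j$ are ID, then $\mathrm{ord}(P)=t$.*

*Proof.* By projecting on $u$, we may take $d=1$. Let $B_j=[c_j-r,c_j+r]$ and $S=\bigcup_jB_j$. Suppose $Q=\sum_{i<t}w_iQ_i\in\mathcal I_{t-1}$ has $\rho(P,Q)\le\eta/(2t)$. Then $Q(S^c)\le2\eta$, and $Q(B_j)\ge v/2$ for all $j$.

Put $\beta=v/(2t)=2t^2\gamma$. For each $j$ there is an $i$ with $w_iQ_i(B_j)\ge\beta$. Some $i$ serves two intervals, say $B_1$ and $B_2$. Then $w_i\ge2\beta$, so
$$Q_i(B_1),\,Q_i(B_2)\ge\beta,\qquad Q_i(S^c)\le\eta/\beta<\gamma^t.\tag{4.1}$$
Write $Q_i$ as the $t$-fold convolution of a law $W$. Since $Q_i$ is an average of translates of $W$, some translate $S'$ of $S$ has $W(S')>1-\gamma$.

Suppose at most one of the $t$ intervals of $S'$ has $W$-mass at least $\gamma$. Then one of them has mass at least $1-t\gamma$. So $Q_i$ gives mass at least $1-t^2\gamma=1-\beta/2$ to an interval of length $2tr$. By (4.1), that interval meets both $B_1$ and $B_2$, which are more than $2tr$ apart. This is impossible.

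Hence two intervals of $S'$ have $W$-mass at least $\gamma$. Their $t$-fold sums are $t+1$ intervals of radius $tr$, each of $Q_i$-mass at least $\gamma^t$, with gaps longer than $2r$ between them. Each $B_j$ meets at most one of these, so one of them is disjoint from $S$. This contradicts (4.1). ∎

## 5. Application to Gaussian mixtures

**Theorem 5.1.** *For each $t\ge2$ there is $C_t<\infty$ such that, for every $d$, every $\Delta\le1/8$ and every $P\in\mathcal G_t(\Delta)$,*
$$\mathrm{gap}(P)\ge\exp\big(-\log^{C_t}(1/\Delta)\big).$$

Denote this lower bound by $g$. By Proposition 3.1 and Theorem 3.2, $\hat t_n=t$ with probability at least $1-8/(n+1)^2$ as soon as
$$n/\log(n+1)>512(d+3)/g^2.$$
This holds uniformly over all mixtures of $t$ ID laws within distance $g/2$ of $\mathcal G_t(\Delta)$.

No power of $\Delta$ can replace $g$, as the next theorem shows.

**Theorem 5.2.** *There is $c>0$ such that for all small $\Delta$, the mixture*
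$$P=(1-\Delta)\,\mathrm{Normal}(0,\tfrac12)+\Delta\,\mathrm{Normal}(0,\tfrac12+\Delta)\in\mathcal G_2(\Delta)$$
*is within total variation distance $\exp(-c\log^2(1/\Delta))$ of a light-tailed ID law. Any estimator that finds the order of both laws with probability at least $2/3$ needs $n\ge\frac13\exp(c\log^2(1/\Delta))$.*

Theorem 5.2 is proved in Appendix A. For Theorem 5.1 we need some notation.

For an analytic function $g$, write $\|g\|_r=\sup_{|z|\le r}|g(z)|$, and let $[z^l]g$ be its $l$th Taylor coefficient at $0$. An *ID exponent* is a function
$$\psi(z)=bz+\int\frac{e^{zx}-1-zx}{x^2}\,M(dx),\tag{5.1}$$
where $b\in\mathbb R$, $M$ is a finite positive measure with compact support, and the integrand is $z^2/2$ at $x=0$. By the Lévy–Khintchine formula, the functions $e^\psi$ are exactly the moment generating functions of ID laws on $\mathbb R$ with bounded jumps. The mean is $b$, and for $l\ge2$ the $l$th cumulant is $\int x^{l-2}\,dM$. A *Gaussian exponent* is the case $M=\sigma^2\delta_0$.

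**Definition 5.3.** A *$\Lambda$-system* is a sum
$$F=\sum_{i=1}^kw_ie^{\psi_i}-\sum_{j=1}^tv_je^{q_j}\qquad(k,t\ge0),$$
where the $\psi_i$ are ID exponents, the $q_j$ are Gaussian exponents, and

1. $w_i,v_j\in[e^{-\Lambda},1]$,
2. $\|\psi_i\|_2\le1$ and $\|q_j\|_2\le1$,
3. $\|q_j-q_l\|_1\ge e^{-\Lambda}$ for $j\ne l$.

Any subsum of a $\Lambda$-system is a $\Lambda'$-system for every $\Lambda'\ge\Lambda$.

**Lemma 5.4 (Key lemma).** *For each $N$ there is $A_N\ge2$ with the following property. If $\Lambda\ge2$, $F$ is a $\Lambda$-system with $k+t\le N$, and $\|F\|_1\le\exp(-\Lambda^{A_N})$, then $k\ge t$.*

This is proved in Section 7. We also need a truncation bound, proved in Appendix A.

**Lemma 5.5.** *Let $Q$ be ID on $\mathbb R$, with $Q(|x|>L)\le\eta\le1/40$. Then $Q$ is within total variation distance $3\eta$ of a law with moment generating function $e^\psi$, where $\psi$ is an ID exponent and $\|\psi\|_{1/(8L)}\le1$.*

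*Proof of Theorem 5.1.* We first reduce to $d=1$. For each pair $j<l$, one of the forms $u^\top(\mu_j-\mu_l)$ and $u^\top(\Sigma_j-\Sigma_l)u$ has modulus at least $\Delta$ at some unit vector. Restrict the chosen forms to the span of these vectors, which has dimension at most $t^2$. Finitely many nonzero forms are simultaneously nonzero at some unit vector. By compactness of the set of normalized forms, there is therefore a unit vector $u$ at which all the chosen forms have modulus at least $c_t\Delta$, where $c_t>0$ depends only on $t$. Projection on $u$ preserves infinite divisibility and does not increase $\rho$. So we may assume that $d=1$, and that any two components differ by at least $c_t\Delta$ in mean or in variance.

Let $E=A_{2t}+1$, let $a$ be a large constant depending only on $t$, and put $C_t=aE^t$. Define
$$\Lambda_j=(\log(1/\Delta))^{aE^j},\qquad0\le j\le t.$$
These numbers are at least $2^a$, so they may be assumed large. Suppose that $Q=\sum_{i<t}w_iQ_i\in\mathcal I_{t-1}$ has $\rho(P,Q)\le e^{-\Lambda_t}$.

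One of the $t$ disjoint intervals $[e^{-\Lambda_{j+1}},e^{-\Lambda_j})$ contains no $w_i$. For this $j$, write $\Lambda=\Lambda_j$ and $L=\Lambda_{j+1}=\Lambda^E$. Discard the components with $w_i<e^{-L}$. The others have $w_i\ge e^{-\Lambda}$. Since $Q(|x|>L)\le3e^{-L}$, they satisfy $Q_i(|x|>L)\le3e^{\Lambda-L}$. Replace them by the laws $Q_i'$ given by Lemma 5.5.

Now divide all random variables by $32L$. Let $\sigma$ be the signed measure $\sum_iw_iQ_i'-P$ after this rescaling, and let $F(z)=\int e^{zx}\,d\sigma(x)$. All exponents in $F$ are bounded by $1$ on $|z|\le4$. Moreover,
$$\|q_j-q_l\|_1\ge\frac{c_t\Delta}{2(32L)^2}\ge e^{-\Lambda}\qquad(j\ne l).$$
So $F$ is a $\Lambda$-system with $k<t$.

The $\sigma$-measure of $\mathbb R$, or of any half-line, has modulus at most $(t+1)e^{-L}+9e^{\Lambda-L}\le e^{-L/2}$. For $x>0$, Markov's inequality also bounds $|\sigma((x,\infty))|$ and $|\sigma((-\infty,-x))|$ by $4e^{1-4x}$. Taking geometric means, both are at most $4e^{-L/4}e^{-2x}$. Integration by parts gives
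$$\|F\|_1\le e^{-L/2}+8e^{-L/4}\int_0^\infty e^{x}e^{-2x}\,dx\le\exp(-\Lambda^{E-1}).$$
This contradicts Lemma 5.4. ∎

## 6. Cumulant inequalities

In this section $C$ denotes an absolute constant that may change from line to line. Two functions *agree to order $m$* if their Taylor coefficients of orders $0,\ldots,m$ coincide.

Subtracting a Gaussian exponent from an ID exponent usually destroys infinite divisibility. The first proposition repairs this to order $m$. It is essential that the exponent of $m$ in the bound is less than $1$.

**Proposition 6.1 (Restoring positivity).** *Let $m\ge2$ and $R\ge1$. There is a function $\chi$, analytic on $|z|\le R$, with $\chi(0)=0$ and*
$$\|\chi\|_R\le CR^4m^{3/4},$$
*that has the following property. If $g$ is an ID exponent minus a Gaussian exponent, and $|[z^l]g|\le1$ for $1\le l\le4$, then $g+\chi$ agrees to order $m$ with an ID exponent.*

*Proof.* Let $Y$ have density $1/(2\cosh(\pi y/2))$, so that $\mathbb Ee^{zY}=1/\cos z$ for $|z|<\pi/2$. Define the Meixner–Pollaczek polynomials $\pi_l$, of degree $l$, by
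$$\Gamma(y,s)=(1+s^2)^{-1/2}e^{y\arctan s}=\sum_{l\ge0}\pi_l(y)s^l.$$
The addition formula for the cosine gives $\mathbb E[\Gamma(Y,s)\Gamma(Y,s')]=1/(1-ss')$ for small $s,s'$. So the $\pi_l$ are orthonormal for the law of $Y$.

For complex $s$ with $|s|=1-1/m$, we have $|\arctan s|\le\frac12\log(2m)$ and $|1+s^2|\ge1/m$. Hence $|\Gamma(y,s)|^2\le m\sqrt{2m}$ for complex $|y|\le1/2$. Parseval's identity gives
$$\sum_{l\le m}|\pi_l(y)|^2\le(1-1/m)^{-2m}\,m\sqrt{2m}\le25\,m^{3/2}.$$

Let $\phi$ be a real polynomial of degree at most $m$, and put $S=(\mathbb E\,\phi(Y/R)^2)^{1/2}$. Expanding $\phi(y/R)$ in the $\pi_l$ and using Cauchy–Schwarz, we get $\|\phi\|_{1/(2R)}\le5m^{3/4}S$. By Cauchy's estimates, for $|x|\le1/(4R)$,
$$|\phi'(0)|\le10Rm^{3/4}S,\qquad|\phi(x)-\phi(0)-x\phi'(0)|\le40R^2m^{3/4}S\,x^2.\tag{6.1}$$

Put $r(x)=\phi(x)^2-\phi(0)^2-2x\phi(0)\phi'(0)$. We claim that
$$r(x)\ge-CR^2m^{3/4}\big(\phi(0)^2+S^2\big)x^2\qquad(x\in\mathbb R).\tag{6.2}$$
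For $|x|\le1/(4R)$, this follows from (6.1) and the identity
$$r(x)=(\phi(x)-\phi(0))^2+2\phi(0)\big(\phi(x)-\phi(0)-x\phi'(0)\big).$$
For $|x|>1/(4R)$, it follows from (6.1) and the bound $r(x)\ge-16R^2x^2\phi(0)^2-8Rx^2|\phi(0)\phi'(0)|$.

The function $g$ has the form (5.1) with a signed measure $M$ that is nonnegative away from $0$. Its moments of orders $0,1,2$ have modulus at most $2,6,24$ respectively. Since $r(0)=0$, (6.1) and (6.2) give
$$\int\phi^2\,dM=\phi(0)^2M(\mathbb R)+2\phi(0)\phi'(0)\int x\,dM+\int r\,dM\ge-D\big(\phi(0)^2+S^2\big),$$
where $D=CR^2m^{3/4}$ does not depend on $g$ or $\phi$.

Define $\chi$ by $\chi(0)=\chi'(0)=0$ and
$$\chi''(z)=2D\big(1+1/\cos(z/R)\big).$$
Since $|\cos\zeta|>1/2$ for $|\zeta|\le1$, we have $\|\chi\|_R\le3DR^2$. Moreover, $(g+\chi)''(z)=\int e^{zx}\,dM'(x)$, where
$$M'=M+2D\,\delta_0+2D\,\mathrm{Law}(Y/R).$$
By the bound above, $\int\phi^2\,dM'>0$ for every nonzero real $\phi$ of degree at most $m$. By (B5), some finitely supported positive measure has the same moments as $M'$ up to order $2m$. Using that measure in (5.1), with $b=g'(0)$, gives the required exponent. ∎

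The second proposition shows that for an ID law, a bound of size $e^B$ on the moments gives a bound of size only $B$ on the cumulants.

**Proposition 6.2.** *Let $m$ be even, $1\le B\le m/2$ and $R>0$. If $\psi$ is an ID exponent with $[z^l]e^\psi\le e^BR^{-l}$ for all even $l\le m$, then*
$$|[z^l]\psi|\le2B(6/R)^l\qquad(2\le l\le m).$$

*Proof.* Write $a_l=[z^l]\psi$, and let $Z,Z'$ be independent with moment generating function $e^\psi$. Then
$$\mathbb Ee^{z(Z-Z')}=\exp\Big(\sum_{l\text{ even}}2a_lz^l\Big),$$
and every coefficient in the sum is nonnegative.

For even $l\in[2,m]$, let $s=\lceil B/l\rceil$. Then $ls\le\max(l,2B)\le m$. Comparing coefficients of $z^{ls}$ gives
$$\frac{(2a_l)^s}{s!}\le\frac{\mathbb E(Z-Z')^{ls}}{(ls)!}\le\frac{2^{ls}\,\mathbb EZ^{ls}}{(ls)!}\le e^B(2/R)^{ls}.$$
Since $(s!)^{1/s}\le s\le2B$ and $B/s\le l$, it follows that $a_l\le B(2e/R)^l$.

For odd $l\in[3,m-1]$, Cauchy–Schwarz applied to $M$ gives $a_l^2\le\frac{l+1}{l}\,a_{l-1}a_{l+1}$. ∎

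## 7. Splitting an approximate identity

We now prove Lemma 5.4. The first step is a quantitative substitute for Borel's theorem.

**Proposition 7.1.** *For each $N\ge2$ there is $\varepsilon>0$ such that the following holds for all large $R$. Consider at most $N$ functions $g_a$, analytic on $|z|\le R/24$, and numbers $c_a$ with $|c_a|\le1$. Assume that*

1. *$g_a(0)=0$ and $\|g_a\|_{R/24}\le R^{29}$ for all $a$,*
2. *$|[z^l](g_a-g_{a'})|\ge1$ for some $a,a'$ and some $1\le l\le4$,*
3. *$\|\sum_ac_ae^{g_a}\|_{R/24}\le\exp(-R^{30})$.*

*Then there are a nonempty proper subset $S$ of the indices and $b\in S$ such that*
$$\Big\|\sum_{a\in S}c_ae^{g_a-g_b}\Big\|_1\le\exp(-R^\varepsilon).$$

*Proof.* Let $p_a(z)$ be the Taylor polynomial of degree $60$ of $g_a(\sqrt R\,z)$. By Cauchy's estimates, these two functions differ on $|z|\le1$ by at most
$$\sum_{l>60}R^{29}(24/\sqrt R)^l\le1.$$
By assumption 2, some pair has $\|p_a-p_{a'}\|_1\ge\sqrt R$.

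Consider the $N^2$ disjoint intervals $(s,s^2)$ with $s=R^{2^{-j}}$, $2\le j\le N^2+1$. One of them contains none of the numbers $\|p_a-p_{a'}\|_1$. Fix this $s$, and put $\varepsilon=2^{-N^2-1}$, so that $s\ge R^\varepsilon$. Since $2s<s^2$, the relation $\|p_a-p_{a'}\|_1\le s$ is an equivalence relation. Since $s^2\le\sqrt R$, it has at least two classes.

There are a constant $c=c(N)>0$ and a disc $D\subset\{|z|\le1/2\}$ of radius $c$ such that, for all inequivalent $a,a'$,
$$|\mathrm{Re}(p_a-p_{a'})|\ge c\,\|p_a-p_{a'}\|_1\ge cs^2\quad\text{on }D.\tag{7.1}$$
To see this, consider tuples of at most $N^2$ polynomials of degree at most $60$ that vanish at $0$ and have norm $1$. The real part of each such polynomial has a nowhere dense zero set. So every tuple admits a closed disc on which all its real parts are bounded away from zero. The same disc works for nearby tuples, and the set of tuples is compact.

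Choose $b$ to maximize $\mathrm{Re}\,p_a$ at the center of $D$, and let $S$ be the class of $b$. By (7.1) and continuity, $\mathrm{Re}(p_a-p_b)\le-cs^2$ on $D$ for all $a\notin S$. Define
$$h(z)=\sum_{a\in S}c_a\exp\big((g_a-g_b)(\sqrt R\,z)\big).$$
Then $\|h\|_1\le Ne^{s+2}$. On $D$, assumption 3 gives
$$|h|\le\exp(R^{29}-R^{30})+Ne^{2-cs^2}\le e^{-cs^2/2}.$$
By (B6), there is $\theta>0$, depending only on $N$, such that
$$\|h\|_{1/2}\le Ne^{s+2}e^{-\theta cs^2/2}\le e^{-s}$$
for large $R$. Since $\sqrt R/2\ge1$, the claim follows. ∎

**Proposition 7.2 (Splitting).** *For each $N$ there are $\varepsilon>0$ and $R_0$ such that the following holds for $R\ge R_0$. Let $F$ be an $R$-system with $k+t\le N$, $t\ge2$ and $\|F\|_1\le\exp(-R^{34})$. Then the terms of $F$ can be divided into two nonempty groups, $F=F_1+F_2$, such that*
$$\|F_1\|_1,\ \|F_2\|_1\le\exp(-R^\varepsilon).$$

*Proof.* Constants $C$ may now depend on $N$, and $R$ is assumed large.

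*Rescaling.* Write $e^{-q_1}F=\sum_ac_ae^{h_a}$, where the $h_a$ are the functions $\psi_i-q_1$ and $q_j-q_1$. Since $\|h_a\|_2\le2$, we have $|[z^l]h_a|\le2^{1-l}$. Put
$$\alpha=\max_a\max_{1\le l\le4}\big|[z^l]h_a\big|^{1/l}.$$
Then $\alpha\le1$, and $e^{-R}\le\|q_2-q_1\|_1\le\alpha+\alpha^2\le2\alpha$.

Let $g_a(z)=h_a(z/\alpha)$. Each $g_a$ is an ID exponent minus a Gaussian exponent, and its first four coefficients have modulus at most $1$. Among all these coefficients, one has modulus exactly $1$. Also, one of the $g_a$ is identically zero.

Let $m$ be the even integer in $[R^{32},R^{32}+2)$, and let $G$ be the Taylor polynomial of degree $m$ of $\sum_ac_ae^{g_a}$. By Cauchy's estimates, $|[z^l]G|\le e^{1-R^{34}}\alpha^{-l}$. Hence
$$\|G\|_R\le(m+1)\,e^{1-R^{34}}(2Re^R)^m\le e^{-m}.\tag{7.2}$$

*Bounding each exponent.* Let $\chi$ be given by Proposition 6.1, so that $\|\chi\|_R\le CR^{28}$. Index the ID terms by $i$ and the Gaussian terms by $j$. The functions
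$$\sum_iw_ie^{g_i+\chi}\qquad\text{and}\qquad e^\chi\Big(G+\sum_jv_je^{g_j}\Big)$$
agree to order $m$. By (7.2) and the bound $\|g_j\|_R\le2R^2$, the second function is at most $\exp(CR^{28})$ in modulus on $|z|\le R$.

Each $g_i+\chi$ agrees to order $m$ with an ID exponent. So the even coefficients of $e^{g_i+\chi}$ up to order $m$ are nonnegative, and they cannot cancel in the first sum. Since $w_i\ge e^{-R}$, we obtain
$$[z^l]e^{g_i+\chi}\le\exp(CR^{28})\,R^{-l}\qquad(l\le m,\ l\text{ even}).$$
Apply Proposition 6.2 with $B=CR^{28}\le m/2$, and then subtract $\chi$ using Cauchy's estimates. This gives
$$|[z^l]g_a|\le CR^{28}(6/R)^l\qquad(1\le l\le m)$$
for the ID terms, the case $l=1$ being trivial. The same bound is immediate for the Gaussian terms.

*Splitting.* Let $\bar g_a$ be the Taylor polynomial of degree $m$ of $g_a$. By the last display, $\|\bar g_a\|_{R/12}\le R^{29}$. The function $\sum_ac_ae^{\bar g_a}$ also has $G$ as its Taylor polynomial of degree $m$, and it is bounded by $Ne^{R^{29}}$ on $|z|\le R/12$. By (7.2) and Cauchy's estimates,
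$$\Big\|\sum_ac_ae^{\bar g_a}\Big\|_{R/24}\le e^{-m}+Ne^{R^{29}}2^{-m}\le\exp(-R^{30}).$$
Thus Proposition 7.1 applies to the $\bar g_a$, and yields a set $S$ and an exponent $\varepsilon$. Let $F_1$ consist of the terms of $F$ indexed by $S$.

On the disc $|z|\le\alpha$, which lies in the unit disc, we have $|g_a|\le2$ and $|g_a-\bar g_a|\le2^{1-m}$. Undoing the rescaling therefore gives
$$\|F_1\|_1\le C\big(e^{-R^\varepsilon}+2^{-m}\big).$$
Since $F_2=F-F_1$, the claim follows with $\varepsilon/2$ in place of $\varepsilon$. ∎

*Proof of Lemma 5.4.* The case $t=0$ is trivial. If $t=1$ and $k=0$, then $|F(0)|\ge e^{-\Lambda}>\exp(-\Lambda^2)$, contrary to the hypothesis. So the lemma holds whenever $t\le1$, and in particular for $N=1$ with $A_1=2$.

We proceed by induction on $N$, assuming $t\ge2$. Let $\varepsilon$ and $R_0$ be as in Proposition 7.2. Choose $A_N$ so large that, for all $\Lambda\ge2$, the number $R=\Lambda^{A_N/34}$ satisfies
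$$R\ge\max(\Lambda,R_0),\qquad R^\varepsilon\ge\Lambda^{A_{N-1}}.$$
Proposition 7.2 divides $F$ into two $\Lambda$-systems, each with at most $N-1$ terms and with norm at most $\exp(-\Lambda^{A_{N-1}})$. By induction, each has at least as many ID terms as Gaussian terms. Adding the two inequalities gives $k\ge t$. ∎

## Appendix A

*Proof of Lemma 3.5.* Write $P=\sum_{j\le t}v_jP_j$, with $v_j>0$ and $P_j$ ID. Constants may depend on $P$. Let $\eta>0$ be small, and put $\delta=\eta^{2d+4}$.

Each $P_j$ has a finite moment of order $a$. By (B2), its Lévy measure $\nu_j$ satisfies $\int_{|x|>1}|x|^a\,d\nu_j<\infty$. Modify its Lévy–Khintchine representation in three steps.

1. Delete the jumps of size greater than $\delta^{-1/a}$. They have total intensity $O(\delta)$.
2. Replace the compensated jumps of size at most $\delta$ by a centered Gaussian with the same covariance.
3. Absorb the remaining compensator into the drift, and round the remaining jumps to a grid of mesh $\delta^3$. These jumps have total intensity $O(\delta^{-2})$.

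Each step changes the logarithm of the characteristic function at $u$ by $O(\delta(1+|u|)^3)$. The result has the form (2.1) with $h=0$, and $J$ and all its parameters are bounded by a power of $1/\delta$. The same error bound persists if each continuous parameter is increased by at most a sufficiently high power of $\delta$.

Let $c_h$ be the density of $hV$. For some constant $A'$, the following event therefore has $\Pi_0$-probability at least $\exp(-\eta^{-A'})$:

- $K=t$ and $|w_j-v_j|\le\eta$ for all $j$;
- $Q_j=Q_j'*c_{h_j}$ with $h_j\in[\eta,\eta+\eta^2]$;
- the characteristic functions of $Q_j'$ and $P_j$ differ by at most $C\delta(1+|u|)^3$ at every $u$.

Assume this event occurs. The characteristic function of $c_\eta$ is $e^{-\eta|u|}$. By Fourier inversion, the densities $Q_j'*c_\eta$ and $P_j*c_\eta$ differ uniformly by $O(\delta\eta^{-d-3})=O(\eta^{d+1})$. The second has mass $O(\eta^a)$ outside the ball of radius $1/\eta$, so their $L^1$ distance is $O(\eta^a)$. Also $\int|c_{h_j}-c_\eta|=O(\eta)$, and Condition 3.3 gives $\int|f-f*c_\eta|=O(\eta^a)$. Hence
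$$\int|f-f_Q|=O(\eta^a).$$
In particular $\rho(Q,\mathcal I_{t-1})\ge\mathrm{gap}(P)/2$ for small $\eta$. So the factor $\omega$ in (2.2) is bounded below on the event.

For small $\eta$, the bound on characteristic functions shows that each $Q_j'$ gives mass at least $1/2$ to a fixed ball. Thus $f_Q(x)\ge c\eta(1+|x|)^{-d-1}$, and Condition 3.3 gives $\int f\log_+^2(f/f_Q)=O(\log^2\eta)$.

Where $f\le2f_Q$, we have $f\log_+(f/f_Q)\le2|f-f_Q|$. The set where $f>2f_Q$ has $P$-probability $O(\eta^a)$. Using Cauchy–Schwarz on the latter set,
$$\int f\log_+(f/f_Q)=O\big(\eta^{a/2}|\log\eta|\big)\le\eta^{a/3}$$
for small $\eta$. Take $\eta=\varepsilon^{3/a}$. ∎

*Proof of Lemma 5.5.* By scaling, take $L=1$. Let $\nu$ be the Lévy measure of $Q$, and put $\lambda=\min\{1,\nu(|x|>2)\}$. A variable $X\sim Q$ can be written as $Y+S$, where $S$ is independent of $Y$ and is compound Poisson with rate $\lambda$ and jumps of modulus greater than $2$.

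If $|Y|>1$ and there is no jump, then $|X|>1$. The same is true if $|Y|\le1$ and there is exactly one jump. Therefore $\lambda e^{-\lambda}\le\eta$, which gives $\nu(|x|>2)=\lambda\le3\eta$.

Let $Q'$ be the law of $Y$. It is within $3\eta$ of $Q$, so $Q'([-1,1])\ge0.9$. Its exponent $\psi$ has the form (5.1), with $M$ supported on $[-2,2]$. Its characteristic function at $1/2$ has modulus at least $0.9\cos(1/2)-0.1>1/2$. Hence
$$\log2\ge\int\frac{1-\cos(x/2)}{x^2}\,dM\ge\frac{M(\mathbb R)}{10}.$$
So the variance of $Q'$ is at most $7$. By Chebyshev's inequality, its mean has modulus at most $4$. Thus $|\psi(z)|\le4|z|+\frac72|z|^2e^{2|z|}\le1$ for $|z|\le1/8$. ∎

*Proof of Theorem 5.2.* Let $Y\sim(1-\Delta)\delta_0+\Delta\,\mathrm{Normal}(0,1)$, and let $Z,Z'$ be standard normal, all independent. Then $P$ is the law of $(Z+\sqrt{2\Delta}\,Y)/\sqrt2$.

Put $\beta=\Delta/(1-\Delta)$. Expanding $\log(1+\beta e^{z^2/2})$ shows that the cumulants of $Y$ are the moments of the signed measure
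$$\nu=\sum_{l\ge1}(-1)^{l-1}\frac{\beta^l}{l}\,\mathrm{Normal}(0,l).$$
Let $m=\lfloor\log_4(1/(6\Delta))\rfloor$, so that $4^m\beta\le1/3$.

The Hermite polynomials $H_j(x)=\mathbb E(x+iZ')^j$ satisfy
$$\mathbb EH_j(\sqrt l\,Z)^2\le l^j\,\mathbb E(Z^2+Z'^2)^j=(2l)^jj!.$$
Let $\phi$ be a real polynomial of degree at most $m$ with $\mathbb E\phi(Z)^2=1$. Expanding it in the orthonormal polynomials $H_j/\sqrt{j!}$ gives $\mathbb E\phi(\sqrt l\,Z)^2\le2(2l)^m$. Since $2l\le4^{l-1}$ for $l\ge2$,
$$\int\phi^2\,d\nu\ge\beta-\beta\sum_{l\ge2}(4^m\beta)^{l-1}\ge\beta/2>0.$$
By (B5), some finitely supported positive measure has the same moments as $\nu$ up to order $2m$. Let $Y'$ be compound Poisson with this intensity measure, independent of $Z$. Then $Y'$ has the same first $2m$ moments as $Y$, and $(Z+\sqrt{2\Delta}\,Y')/\sqrt2$ has a light-tailed ID law.

Let $\varphi$ be the standard normal density. Expand $\varphi(x-y)$ in $y$ to degree $2m-1$, with the remainder in integral form. We have $\int|\varphi^{(2m)}|\le\sqrt{(2m)!}$ and $\mathbb EY'^{2m}=\mathbb EY^{2m}\le\sqrt{(2m)!}$. So the total variation distance between the two laws is at most
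$$\frac{(2\Delta)^m\,\mathbb EY^{2m}}{(2m)!}\int|\varphi^{(2m)}|\le(2\Delta)^m\le\exp\big(-c\log^2(1/\Delta)\big).$$
The two laws have orders $2$ and $1$. Telling them apart with error at most $1/3$ under each requires their $n$-fold products to be at distance at least $1/3$. That distance is at most $n(2\Delta)^m$. ∎

## Appendix B. Classical facts

**(B1)** Weak limits and linear images of ID laws are ID (Sato, 1999, Lemma 7.8 and Proposition 11.10).

**(B2)** For $a>0$, an ID law with Lévy measure $\nu$ has a finite absolute moment of order $a$ if and only if $\int_{|x|>1}|x|^a\,d\nu<\infty$ (Sato, 1999, Theorem 25.3).

**(B3)** If $Q$ is ID and light-tailed, then $\int e^{z^\top x}\,dQ(x)=e^{\psi(z)}$ on $\mathbb C^d$, where $\psi$ is entire and $\psi(0)=0$ (Sato, 1999, Theorem 25.17).

**(B4)** If $g_1,\ldots,g_r$ are entire on $\mathbb C$, and $g_a-g_b$ is nonconstant whenever $a\ne b$, then $e^{g_1},\ldots,e^{g_r}$ are linearly independent over $\mathbb C$ (Borel, 1897; Lang, 1987, Chapter VII).

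**(B5)** Let $\ell$ be a linear functional on the real polynomials of degree at most $2m$. Suppose $\ell(\phi^2)>0$ for every nonzero $\phi$ of degree at most $m$. Then $\ell$ is integration against a finitely supported positive measure on $\mathbb R$. This is the Gauss quadrature theorem (Akhiezer, 1965, Chapter 1).

**(B6)** For each $c>0$ there is $\theta\in(0,1)$ such that
$$\|h\|_{1/2}\le\Big(\sup_D|h|\Big)^\theta\|h\|_1^{1-\theta}$$
for every $h$ analytic on $|z|\le1$ and every disc $D\subset\{|z|\le1/2\}$ of radius $c$. This is Hadamard's three-circles theorem, applied after a disc automorphism moves the center of $D$ to $0$.

**(B7)** For i.i.d. data from any law $P$ on $\mathbb R^d$,
$$\mathbb P\big(\rho(\hat P_n,P)>\tau\big)\le8(n+1)^{d+1}e^{-n\tau^2/32}.$$
This is the Vapnik–Chervonenkis inequality for halfspaces (Devroye, Györfi and Lugosi, 1996, Chapters 12–13).
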